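\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{{\mathcal B}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}[theorem]{Question}

\newenvironment{subproof}[1][Proof]{\begin{proof}[#1]}{\end{proof}}

\title{Tree-width of a graph excluding a subdivided planar graph or a wheel as a minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a planar graph $H$, let $f(H)$ be the least tree-width that forces $H$ as a minor. Complete graphs show that $f(H)\geq |V(H)|-1$, and the only large graphs known to attain this bound are apex-forests.
We prove that every sufficiently large subdivision of every planar graph attains it: there is an absolute constant $c$ such that $f(H)=|V(H)|-1$ whenever $H$ is a subdivision of a planar graph on $h\geq 2$ vertices and $|V(H)|\geq h^c$.
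We also prove that $f(H)=(1+o(1))|V(H)|$ for a class that contains all wheels and all planar graphs with small cyclomatic number.
\end{abstract}

\section{Introduction}

By the Grid Minor Theorem of Robertson and Seymour \cite{GM5}, the graphs that exclude a graph $H$ as a minor have bounded tree-width precisely when $H$ is planar.
For planar $H$, we write $f(H)$ for the least integer $k$ such that $H$ is a minor of every graph of tree-width at least $k$.
Chuzhoy and Tan \cite{CT} proved that $f(H)\leq |V(H)|^{9+o(1)}$, and Hajiaghayi \cite{Haj} recently announced the exponent $6$.
In the other direction, the complete graph on $|V(H)|-1$ vertices gives the trivial bound $f(H)\geq |V(H)|-1$. Expanders of large girth give $f(H)=\Omega(t\log t)$ when $H$ has $t$ disjoint cycles \cite{RST}.

Liu and Yoo \cite{LY} raised the problem of characterizing the graphs that attain the trivial bound.
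Forests \cite{BRST,Die} and cycles \cite{Bir,FL} attain it, and Liu and Yoo extended this to all apex-forests.
To our knowledge, only finitely many other examples are known.
In particular, in every known large example a single vertex meets all the cycles.

Weaker bounds are available for some other sparse graphs.
Gollin, Hendrey, Oum, and Reed \cite{GHOR} proved that if $H$ is a subdivision of a planar graph with $r$ edges, then $f(H)\leq \frac{r+1}{2}|V(H)|+b_r$, where $b_r$ depends only on $r$.
For the disjoint union of $r$ cycles, they obtained $f(H)\leq \frac32|V(H)|+O(r^2\log r)$, and $f(H)\leq |V(H)|+O(\sqrt{|V(H)|})$ when $r=2$.
The dependence on the number of cycles was later improved in \cite{HLRW,JM}.

Our main result determines $f(H)$ exactly for all large subdivisions of all planar graphs.

\begin{theorem}\label{thm:subdivision}
There is an absolute constant $c$ with the following property.
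Let $H_0$ be a planar graph on $h\geq 2$ vertices, and let $H$ be a subdivision of $H_0$ with $|V(H)|\geq h^c$.
Then $f(H)=|V(H)|-1$.
\end{theorem}

The subdivision vertices may be distributed arbitrarily; for instance, they may all lie on one edge.
So every planar graph is an induced subgraph of a connected graph that attains the trivial bound.
By the lower bound for disjoint cycles, $h^c$ cannot be replaced by any function that is $o(h\log h)$.

Liu and Yoo asked whether $f$ always increases by exactly one when an edge is subdivided, and when a leaf is added \cite[Question 1.3(1) and (3)]{LY}.
By Theorem \ref{thm:subdivision}, the first statement holds for all but finitely many subdivisions of any given planar graph.
The theorem also shows that both statements fail in general.
Indeed, start with a large grid, for which $f(H)\geq |V(H)|$, and either subdivide an edge repeatedly or grow a pendant path one leaf at a time.
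Eventually $f(H)=|V(H)|-1$, so some step does not increase $f$.

Our second result concerns wheels.
For a wheel on $n$ vertices, the successive upper bounds on $f$ are $36n$ by Raymond and Thilikos \cite{RT}, $2n+O(\sqrt n)$ by Gollin, Hendrey, Oum, and Reed \cite{GHOR}, and $\max\{\frac32n-\frac92,n-1\}$ by Liu and Yoo \cite{LY}.
We show that the correct leading constant is $1$, for a much larger class.

The \emph{cyclomatic number} of a graph is the least number of edges whose deletion leaves a forest.
A path in a graph is \emph{bare} if all its internal vertices have degree two in that graph; a single vertex is a bare path.
For $m\geq1$, a graph $H$ is \emph{$m$-tame} if it has a vertex $v$ such that $H-v$ has cyclomatic number at most $m$ and the neighbors of $v$ are covered by at most $m$ bare paths of $H-v$.

\begin{theorem}\label{thm:wheel}
There is an absolute constant $\varepsilon>0$ such that, for all sufficiently large $n$, every $n^\varepsilon$-tame planar graph $H$ on $n$ vertices satisfies $f(H)\leq n+n^{1-\varepsilon}$.
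In particular, this holds if $H$ is a wheel, and if $H$ is a planar graph with cyclomatic number at most $n^\varepsilon$.
\end{theorem}

The last sentence follows because wheels are $1$-tame and every planar graph has a vertex of degree at most five.

Both proofs first find a forest minor whose branch sets remain well connected to the rest of the host graph, and then supply the missing edges.
The first step is a bramble version of an argument used in \cite{Die,LS,LY}.
For the second step, we use a theorem of Gorsky, Stamoulis, Thilikos, and Wiederrecht \cite{GSTW} to find either a rooted complete minor or a grid that already contains $H$.
A similar alternative, for two paths, appears in \cite{GHOR}.

The connections waste some vertices, and Theorem \ref{thm:subdivision} allows no waste at all.
To remove it, we build many copies of the connections.
If all the copies are large, then the unused ones can be turned into subdivision vertices of $H$.
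Otherwise one copy is small, which halves the waste.
Once the waste is tiny, the host graph has a dense minor in which $H$ can be completed exactly.

We do not determine $f$ exactly for wheels, and so the following remains open.

\begin{question}
Is it true that, for every $m$, all sufficiently large $m$-tame planar graphs $H$ satisfy $f(H)=|V(H)|-1$?
\end{question}

\section{Preliminaries}

Graphs are finite and simple.
Let $G$ be a graph.
A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph.
A \emph{separation} of $G$ is a pair $(A,B)$ of sets with union $V(G)$ and no edge between $A-B$ and $B-A$; its \emph{order} is $|A\cap B|$.
A \emph{model} of a graph $F$ in $G$ is a family $(T_u:u\in V(F))$ of disjoint connected sets, called \emph{branch sets}, such that an edge joins $T_u$ and $T_v$ whenever $uv\in E(F)$.
For $Z\subseteq V(G)$, a \emph{clique model rooted at $Z$} is a model $(K_z:z\in Z)$ of a complete graph with $z\in K_z$ for every $z\in Z$.

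A set $U\subseteq V(G)$ is \emph{well-linked} if every separation $(A,B)$ has order at least $\min\{|U\cap A|,|U\cap B|\}$.
In this case $G$ has tree-width at least $|U|/3-1$, by the balanced separator theorem for tree-width \cite{GM2}.

A \emph{bramble} $\B$ in $G$ is a family of connected sets, any two of which have a connected union.
A \emph{cover} of $\B$ is a set meeting every member, and the \emph{order} $\ord(\B)$ is the least size of a cover.
Seymour and Thomas \cite{ST} proved that $G$ has tree-width at least $k-1$ if and only if it has a bramble of order at least $k$.

We write $\B-X$ for the bramble of members disjoint from $X$. Its order is at least $\ord(\B)-|X|$.
If $X$ is not a cover, then one component of $G-X$ contains all members of $\B-X$, and we denote its vertex set by $\beta(X)$.
Note that if neither $X$ nor $Y$ is a cover and $\beta(Y)\cap X=\emptyset$, then $\beta(Y)\subseteq\beta(X)$.

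A set $S$ is \emph{free} (for $\B$ in $G$) if $|S|<\ord(\B)$ and $S$ meets $\beta(Y)$ for every $Y\subseteq V(G)$ with $|Y|<|S|$.
In the rest of this section, $\B$ is a bramble in $G$.

\begin{lemma}\label{lem:free}
Let $S$ be a free set.
\begin{enumerate}
\item If $Y$ is not a cover, then $|S-\beta(Y)|\leq |Y|$.
\item Every vertex of $S$ has a neighbor in $\beta(S)$.
\item If $U\subseteq S$ and $|U|<\ord(\B-S)$, then in $G[\beta(S)\cup U]$ the set $U$ is free for $\B-S$ and well-linked.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then $Y'=Y\cup(S\cap\beta(Y))$ has size less than $|S|$ and $\beta(Y')$ misses $S$, a contradiction.
For (2), the set $Y=N_G(\beta(S))\subseteq S$ satisfies $\beta(Y)=\beta(S)$, so $Y=S$.

For (3), let $|Y|<|U|$, and let $K$ be the component of $G[\beta(S)\cup U]-Y$ containing a member of $\B-S$.
If $K$ misses $U$, then $V(K)=\beta(Y\cup(S-U))$ misses $S$, a contradiction.
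So $U$ is free.
Finally, every free set $U$ is well-linked: if $(A,B)$ has order less than $|U|$, then $\beta(A\cap B)$ misses $A$ or $B$, and (1) applies.
\end{proof}

\begin{lemma}\label{lem:step}
Let $S$ be a free set with $|S|+1<\ord(\B)$.
Then there is a free set $S'$ with $|S'|=|S|$ and $\beta(S')\subseteq\beta(S)$ such that
\begin{itemize}
\item $G[S\cup\beta(S)]-\beta(S')$ contains $|S|$ disjoint paths from $S$ to $S'$, and
\item $S'\cup\{v\}$ is free for every $v\in\beta(S')$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the sets $S'$ with $|S'|\leq|S|$ and $\beta(S')\subseteq\beta(S)$, choose one with $\beta(S')$ minimal.
No set $Y$ with $|Y|<|S|$ satisfies $\beta(Y)\subseteq\beta(S)$. Hence $|S'|=|S|$ and $S'$ is free.
In particular, $S'=N_G(\beta(S'))\subseteq S\cup\beta(S)$.
If $v\in\beta(S')$, $|Y|\leq|S|$, and $\beta(Y)$ misses $S'\cup\{v\}$, then $\beta(Y)\subsetneq\beta(S')$, a contradiction.
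So $S'\cup\{v\}$ is free.

Let $J=G[S\cup\beta(S)]-\beta(S')$, and let $Y\subseteq V(J)$ with $|Y|<|S|$.
Then $\beta(Y)$ contains $\beta(S')$ and meets $S$.
A shortest path from $S$ to $\beta(S')$ in $G-Y$, with its last vertex deleted, is a path from $S$ to $S'$ in $J-Y$.
Menger's theorem now gives the required paths.
\end{proof}

A \emph{free model} of $F$ is a model $(T_u:u\in V(F))$ together with vertices $s_u\in T_u$, called \emph{tokens}, such that the set $S$ of tokens is free and $\beta(S)$ is disjoint from every $T_u$.

\begin{lemma}\label{lem:forest}
Let $Z$ be a free set.
Let $F$ be a forest with $Z\subseteq V(F)$ and $|V(F)|<\ord(\B)$ in which no component contains two vertices of $Z$.
Then $G$ has a free model of $F$ with $z\in T_z$ for every $z\in Z$.
\end{lemma}

\begin{proof}
Start with $T_z=\{z\}$ for $z\in Z$.
Add the other vertices of $F$ in an order in which each has at most one earlier neighbor.
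To add $u$, apply Lemma \ref{lem:step} to the current set $S$ of tokens, extend the branch sets along the paths, and take $S'$ as the new set of tokens.
By Lemma \ref{lem:free}(2), we can choose $v\in\beta(S')$ adjacent to the token of the earlier neighbor of $u$, if there is one.
Set $T_u=\{v\}$ and $s_u=v$.
\end{proof}

The next lemma is a rooted variant of the fact that every bramble of order at least three is covered by a cycle \cite{BBR}.

\begin{lemma}\label{lem:path}
If $\{x,y\}$ is a free set of size two, then $G$ has an $x$--$y$ path $Q$ with $\ord(\B-V(Q))\leq3$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$.
An $x$--$y$ path exists by Lemma \ref{lem:free}(2), so we may assume $\ord(\B)\geq4$.
Lemma \ref{lem:step} gives a set $S'=\{x',y'\}$ and disjoint paths from $x$ to $x'$ and from $y$ to $y'$.
Let $v\in\beta(S')$ be adjacent to $x'$, and let $S=\{x',y',v\}$.
The graph $G[\beta(S)\cup\{v,y'\}]$ has a $v$--$y'$ path, and every such path extends to an $x$--$y$ path containing $S$.
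If $\ord(\B-S)\leq2$, then any such path will do.
Otherwise, by Lemma \ref{lem:free}(3), we can apply the inductive hypothesis to $\{v,y'\}$ and $\B-S$ in this graph.
\end{proof}

\section{Grids and rooted complete minors}

We first show that a tame planar graph is a minor of a grid whose area is not much larger than its number of vertices.

\begin{lemma}\label{lem:tame}
Let $H$ be $m$-tame, as witnessed by $v$.
Then there are a set $E_0$ of at most $m$ edges of $H-v$ and a set $R$ of at most $8m$ vertices of $H-v$ such that
\begin{itemize}
\item $F=H-v-E_0$ is a forest, and $R$ contains the ends of all edges in $E_0$;
\item every component of $F-R$ has at most two neighbors in $R$, and at most $8m$ components have exactly two; and
\item every component of $F-R$ containing a neighbor of $v$ is the interior of a bare path of $H-v$ with both ends in $R$.
\end{itemize}
\end{lemma}

\begin{proof}
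Choose $E_0$ so that $F$ is a forest, and root each component of $F$.
Take the at most $4m$ ends of the edges in $E_0$ and of the bare paths covering $N_H(v)$.
Let $R$ be the closure of this set under least common ancestors, which at most doubles its size.
Then every component of $F-R$ has at most two neighbors in $R$.
Since $F$ is a forest, at most $|R|$ components have exactly two.
The last statement holds because a neighbor of $v$ outside $R$ is an internal vertex of a bare path with both ends in $R$.
\end{proof}

\begin{lemma}\label{lem:grid}
Every $m$-tame planar graph $H$ on $n\geq2$ vertices is a minor of a square grid of side $O(m\sqrt{n\log n})$.
\end{lemma}

\begin{proof}
We begin with the standard heavy path drawing of a tree.
Let $T$ be a tree on $s$ vertices and let $P$ be a path in $T$.
Then $T$ has a model in the grid with $s$ columns and at most $\log_2s+2$ rows in which the branch sets of $P$, in order, divide the top row into intervals.
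To see this, give each $u\in V(P)$ an interval with one more vertex than the total size of the components of $T-V(P)$ adjacent to $u$.
Draw these components recursively, side by side, under that interval.
In each component, use the path that starts at the neighbor of $u$ and always continues into a largest subtree.
After the first level, the sizes of the trees are at least halved at each level.

Let $v$ and $R$ be as in Lemma \ref{lem:tame}, and group the components of $H-v-R$ by their neighborhood $N\subseteq R\cup\{v\}$ in $H$.
There are $O(m)$ groups, and $|N|\leq3$ for each.
Let $J_N$ consist of $N$, the components in the group, and the edges between these components and $N$.

The graph $J_N$ has a model in a grid with at most $n$ columns and $r=O(\log n)$ rows in which the branch set of every vertex of $N$ meets the first column.
Indeed, extend the forest $J_N-v$ to a tree.
Draw it as above, taking $P$ to be the path between the vertices of $N\cap R$, or any vertex if $N\cap R=\emptyset$.
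Add a new top row to the branch set of the last vertex of $P$.
If $v\in N$, then $J_N-v=P$, and we use the row under $P$ as the branch set of $v$.

Now fold this narrow grid. That is, run its $r$ rows in parallel back and forth across a square grid, using $O(r)$ rows of the square for each pass and placing the columns in the straight parts.
We obtain a model of $J_N$ in a square grid of side $L=O(\sqrt{n\log n})$ in which the branch set of every vertex of $N$ meets the boundary.

Let $K$ be obtained from $H$ by contracting one component of each group to a vertex $z_N$ and deleting the other components.
Then $K$ is planar and has $O(m)$ vertices, so it has a model in a square grid of side $O(m)$ \cite{RST}.
The vertices $z_N$ are pairwise nonadjacent and have degree at most three.
So, by moving paths into the branch sets of their neighbors, we may assume that each $z_N$ has a branch set of size one.

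Replace every vertex of this grid by a square block of side $L+20$.
Each vertex of $R\cup\{v\}$ receives the blocks of its branch set.
Place the model of $J_N$ in the middle of the block of $z_N$.
The vertices of $N$ own blocks on distinct sides of this block.
Since $|N|\leq3$, after reflecting the model if necessary, their branch sets in the model can be joined to the corresponding sides by disjoint paths in the margin.
This gives a model of $H$.
\end{proof}

We need two known results.
The first is a polynomial form of the linear grid theorem for graphs with an excluded minor.

\begin{theorem}[{\cite[Theorem 1.1]{GSTW}}]\label{thm:GSTW}
Every graph with no $K_t$ minor and no $g\times g$-grid minor has tree-width $O(t^2g+t^{2304})$.
\end{theorem}

The second goes back to Robertson and Seymour \cite{GM13} and Kawarabayashi \cite{Kaw}. See \cite{DHH} for a more general statement, and \cite[Lemma 2.7]{AGH} for this form.

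\begin{lemma}\label{lem:rooted}
Let $Z\subseteq V(G)$, and suppose that $G-Z$ has a model of $K_t$ with $t\geq2|Z|$.
If no separation $(A,B)$ of $G$ of order less than $|Z|$ has $Z\subseteq A$ and a branch set contained in $B-A$, then $G$ has a clique model rooted at $Z$.
\end{lemma}

\begin{lemma}\label{lem:link}
There is an absolute constant $\gamma\in\mathbb N$ with the following property.
Let $p,g\geq2$ be integers, and let $U$ be a well-linked set in a graph $G$ with $|U|\geq p^\gamma g$.
Then at least one of the following holds.
\begin{enumerate}
\item[(a)] For every $Z\subseteq U$ with $|Z|\leq p$, there is a clique model in $G$ rooted at $Z$.
\item[(b)] $G$ has a $g\times g$-grid minor, and any two distinct vertices of $U$ are the ends of a path with at least $g^2/4$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$.
Call a separation $(A,B)$ \emph{reducing} if $U\subseteq A$, $B-A\neq\emptyset$, and $G[B]$ has a clique model rooted at $A\cap B$.
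Given such a separation, let $G'$ be obtained from $G[A]$ by making $A\cap B$ a clique.
Every separation of $G'$ has this clique on one side, and so extends to a separation of $G$ of the same order.
Hence $U$ is well-linked in $G'$.
Moreover, $G'$ has a model in $G$ in which every vertex of $A$ lies in its own branch set, so either outcome for $G'$ gives the same outcome for $G$.
We may therefore assume that there is no reducing separation.

Suppose that $G$ has a model of $K_{6p}$.
We claim that every separation $(A,B)$ with $U\subseteq A$ and a branch set contained in $B-A$ has order at least $2p$.
Otherwise, take one of minimum order.
Every branch set meets $B$, so at least $4p$ of them lie in $B-A$.
By minimality, Lemma \ref{lem:rooted} applies to these branch sets and $A\cap B$ in $G[B]$. So $(A,B)$ is reducing, a contradiction.

Now let $Z\subseteq U$ with $|Z|\leq p$.
If there is no clique model rooted at $Z$, then by Lemma \ref{lem:rooted}, applied to the branch sets disjoint from $Z$, there is a separation $(A,B)$ of order less than $|Z|$ with $Z\subseteq A$ and a branch set in $B-A$.
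As $U$ is well-linked, $|U\cap B|<p$.
So $(A\cup U,B)$ has order less than $2p$.
Since every branch set meets $B$, one of them lies in $B-(A\cup U)$, contrary to the claim.
Hence (a) holds.

So we may assume that $G$ has no $K_{6p}$ minor.
If $\gamma$ is large enough, then Theorem \ref{thm:GSTW} gives a $g\times g$-grid minor, and hence a cycle $O$ with at least $g^2/2$ vertices.
Let $x,y\in U$ be distinct.
To prove (b), it suffices to find two disjoint paths from $\{x,y\}$ to $O$.
If there are none, then there is a separation $(A,B)$ of order at most one with $x,y\in A$ and $V(O)\subseteq B$.
Then $|U\cap B|\leq1$, so $(A\cup U,B)$ has order at most two.
If it has order two, then its two common vertices are joined by a path in $G[B]$, because $U$ lies in one component of $G$.
Since $|V(O)|\geq3$, the separation $(A\cup U,B)$ is reducing, a contradiction.
\end{proof}

\section{Subdivisions}

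Together with the trivial lower bound, the following theorem gives Theorem \ref{thm:subdivision}.

\begin{theorem}
Let $c$ be a sufficiently large absolute constant.
Let $H$ be an $n$-vertex subdivision of a planar graph $H_0$ on $h\geq2$ vertices, where $n\geq h^c$.
Then every graph $G$ with a bramble $\B$ of order at least $n$ contains $H$ as a minor.
\end{theorem}

\begin{proof}
Suppose that $H$ is not a minor of $G$.
By adding the same edges to $H_0$ and $H$, we may assume that $H_0$ is connected.
Let $m=|E(H_0)|\leq3h$.
Call a quantity \emph{small} if it is bounded by a polynomial in $h$ and $\log n$ that does not depend on $c$.
By taking $c$ large, we may assume that $n$ is large and that each small quantity below is at most $n^{1/100}$.
Since $H$ is $\max\{m,5\}$-tame, Lemma \ref{lem:grid} shows that $G$ has no $g\times g$-grid minor with $g\geq n^{3/5}$.

For $e\in E(H_0)$, let $\ell_e$ be the number of subdivision vertices on $e$.
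Choose $e_0$ to maximize $\ell=\ell_{e_0}$, so that $\ell\geq(n-h)/m\geq n^{9/10}$.
Define the small integers
\[
q=24m^2,\qquad j=2q\lceil\log_2n\rceil,\qquad p=2mj+2,\qquad \lambda_1=200(2p)^{2\gamma},
\]
where $\gamma$ is given by Lemma \ref{lem:link}.

For $e\neq e_0$, let $P_e$ be a path on $\ell_e+2j$ vertices.
Let $P_{e_0}$ be a path on $2j+2$ vertices with middle edge $xy$.
Let $F$ be the disjoint union of these $m$ paths, so $|V(F)|=n-h-\ell+p$.
By Lemma \ref{lem:forest}, $F$ has a free model in $G$.
Identify each vertex of $F$ with its token, and let
\[
S=V(F),\qquad C=\beta(S),\qquad \B_1=\B-S,\qquad G_1=G[C\cup S]\cup F.
\]
Then $G_1$ is a minor of $G$, all members of $\B_1$ lie in $C$, and
\begin{equation}\label{eq:order}
\ord(\B_1)\geq n-|S|\geq\ell-p.
\end{equation}

For $1\leq a\leq j$, let $Z_a$ consist of the $a$-th vertex from each end of each $P_e$, so $|Z_a|=2m$.
For $0\leq i\leq j$ and $L\subseteq C$, let
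\[
Z_{\leq i}=\{x,y\}\cup Z_1\cup\dots\cup Z_i,\qquad G(L,i)=G_1[(C-L)\cup Z_{\leq i}].
\]

\begin{claim}\label{claim:win}
Let $1\leq a\leq j$, and suppose that $G_1[C\cup Z_a]$ has a clique model rooted at $Z_a$.
Then every $x$--$y$ path in $G(\emptyset,a-1)$ disjoint from this model has fewer than $\ell$ vertices.
\end{claim}

\begin{subproof}[Proof of Claim \ref{claim:win}]
For each edge $e$ of $H_0$, assign the two vertices of $Z_a\cap V(P_e)$ to the two ends of $e$, one to each.
For each $u\in V(H_0)$, contract the union of the branch sets whose roots are assigned to $u$.
For $e\neq e_0$, the path $P_e$ has at least $\ell_e$ vertices strictly between its two vertices in $Z_a$.
If the claim fails, then the same holds for $e_0$ after we replace the edge $xy$ by the given path.
So $H$ is a minor of $G_1$, a contradiction.
\end{subproof}

Call a pair $(L,i)$ \emph{open} if $Z_{\leq i}$ is free for $\B_1-L$ in $G(L,i)$.
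Call it \emph{linking} if $G_1[L\cup Z_a]$ has a clique model rooted at $Z_a$ for some $a$ with $i<a\leq j$.
Adding edges preserves freeness, so $(\emptyset,j)$ is open by Lemma \ref{lem:free}(3).
Our first aim is to find an open linking pair with $|L|$ small.
Let $\lambda_0$ be the least power of two that is at least $n^{2/3}$.

\begin{claim}\label{claim:halve}
Let $\lambda$ be an integer with $\lambda_1\leq\lambda\leq\lambda_0$, and let $(L,i)$ be an open pair with $|L|\leq\lambda$ and $i>2q$.
Suppose that $\lambda=\lambda_0$ or that $(L,i)$ is linking.
Then there is an open linking pair $(L',i-2q)$ with $|L'|\leq\lambda/2$.
\end{claim}

\begin{subproof}[Proof of Claim \ref{claim:halve}]
Let $G'=G(L,i)$, $\B'=\B_1-L$, and $Z=Z_{\leq i}$.
Write $\beta'$ for the function $\beta$ of $\B'$ in $G'$.
We have $|Z|\leq p<\lambda/2$ and $\ord(\B')\geq\ell-2\lambda$.

We construct a forest $F'$.
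Take a path $P$ on $\ell-6\lambda$ vertices, with ends $x$ and $x'$, whose vertices other than $x$ are new.
Choose disjoint subpaths $I_z$ of $P$, for $z\in Z$, each with $\lambda$ vertices, such that $x\in V(I_x)$.
For each $z\in Z-\{x\}$, add $z$ as an isolated vertex, and add a new leaf $z^*$ adjacent to a vertex of $I_z$.
Finally, add $\lambda$ more isolated vertices.
Then $|V(F')|\leq\ell-4\lambda$.
By Lemma \ref{lem:forest}, $F'$ has a free model $(T_u)$ in $G'$ with $z\in T_z$ for all $z\in Z$. Let $S'=\{s_u:u\in V(F')\}$ be its set of tokens.
The branch sets of $P$ contain a path $P'$ from $x$ to $s_{x'}$ with at least $\ell-6\lambda$ vertices.

Let $U$ consist of $s_{x'}$ and the tokens of the vertices outside $P$.
Then $\lambda\leq|U|<2\lambda\leq\ord(\B'-S')$, so $U$ is well-linked in $G'[\beta'(S')\cup U]$ by Lemma \ref{lem:free}(3).
Apply Lemma \ref{lem:link} to this graph, with $2p$ in place of $p$ and with $g=\lfloor\lambda/(2p)^\gamma\rfloor$.

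Suppose that (b) holds.
If $\lambda=\lambda_0$, then $g\geq n^{3/5}$, which is impossible. So $(L,i)$ is linking.
Since $\lambda\geq\lambda_1$, we have $g^2/4\geq12\lambda$.
Combining $P'$, the path from $s_{x'}$ to $s_y$ given by (b), and a path in $T_y$, we obtain an $x$--$y$ path in $G'$ with at least $\ell$ vertices.
This contradicts Claim \ref{claim:win}.

So (a) holds.
Take a clique model rooted at the tokens of $x'$ and of all $z$ and $z^*$ with $z\in Z-\{x\}$.
For each of these vertices $u$ other than $x'$, let $K_u$ be the union of $T_u$ and the branch set rooted at $s_u$. Let $K_{x'}$ be the branch set rooted at $s_{x'}$.
The sets $K_u$ form a model of a complete graph, and they meet the branch sets of $P$ only in $s_{x'}$.
Also, $K_z\cap Z=\{z\}$ for every $z\in Z-\{x\}$.

Let $1\leq a\leq i$.
For each pair of distinct $z,z'\in Z_a$, choose a $z$--$z'$ path in $G'[K_z\cup K_{z'}]$ that uses exactly one edge between $K_z$ and $K_{z'}$.
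Let $L_a\subseteq C$ be the set of internal vertices of these at most $2m^2$ paths.
Then $G_1[L_a\cup Z_a]$ has a clique model rooted at $Z_a$.

Suppose that $|L_a|>\lambda/2$ for each of the $q$ values $a\in\{i-1,i-3,\dots,i-2q+1\}$.
For each such $a$, one of the chosen paths has at least $\lambda/(4m^2)$ vertices.
Extend it at both ends, by edges of $F$, to two distinct vertices of $Z_{a-1}$.
The sets $K_u$ at these new ends, together with $K_{x'}$ and $K_y$, are pairwise adjacent.
Through them, we can join $P'$ and the $q$ extended paths into a single $x$--$y$ path with at least
\[
\ell-6\lambda+\frac{q\lambda}{4m^2}=\ell
\]
vertices.
This path lies in $G(\emptyset,i-1)$ and avoids the clique model $(K_z:z\in Z_i)$, contrary to Claim \ref{claim:win}.

Hence $|L_a|\leq\lambda/2$ for one of these values of $a$.
Let $L'=L_a$, $i'=i-2q$, and $Z'=Z_{\leq i'}$.
Then $(L',i')$ is linking, and it remains to show that it is open.
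Clearly $|Z'|<\ord(\B_1-L')$.
Let
\[
A_x=\bigcup_{u\in V(I_x)}T_u,\qquad A_z=K_z\cup K_{z^*}\cup\bigcup_{u\in V(I_z)}T_u\quad\text{for }z\in Z'-\{x\}.
\]
These are disjoint connected sets in $G(L',i')$. Each $A_z$ contains $z$ and at least $\lambda$ vertices of $S'$.

Let $Y$ be a set of fewer than $|Z'|$ vertices of $G(L',i')$, and choose $z\in Z'$ with $A_z\cap Y=\emptyset$.
The set $Y^+=(Y\cup L'\cup(Z-Z'))\cap V(G')$ has size less than $p+\lambda/2<\lambda$.
So $A_z$ meets $\beta'(Y^+)$, by Lemma \ref{lem:free}(1) applied to $S'$.
The set $\beta'(Y^+)$ is connected in $G(L',i')-Y$ and contains a member of $\B_1-L'$.
So the component of $G(L',i')-Y$ containing this member also contains $z$, as required.
\end{subproof}

Starting from $(\emptyset,j)$, apply Claim \ref{claim:halve} with $\lambda=\lambda_0,\lambda_0/2,\dots$ as long as $\lambda\geq\lambda_1$.
There are fewer than $\lceil\log_2n\rceil$ applications, so $i>2q$ holds in each.
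We obtain an open linking pair $(L,i)$ with $|L|\leq\lambda_1$.
Then $(L,0)$ is linking.
It is also open, since if a set $Y$ showed otherwise, then $Y\cup Z_1\cup\dots\cup Z_i$ would show that $(L,i)$ is not open.

We use this pair to find a dense minor on almost all of a cover of $\B_1$.
A graph is \emph{$\alpha$-joined} if there is an edge between any two disjoint sets of $\alpha$ vertices.

\begin{claim}\label{claim:core}
There are a small integer $\alpha\geq6m$, a cover $X\subseteq C$ of $\B_1$, a set $D\subseteq X$ with $|X-D|\leq\alpha$, and a graph $\Gamma$ with vertex set $D$ such that
\begin{itemize}
\item $\Gamma$ is $\alpha$-joined and has minimum degree at least $\sqrt n$, and
\item the edges of $\Gamma$ that are not edges of $G$ can be assigned to distinct components of $G[C-X]$ so that both ends of each edge have a neighbor in its component.
\end{itemize}
\end{claim}

\begin{subproof}[Proof of Claim \ref{claim:core}]
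Let $G'=G(L,0)$ and $\B'=\B_1-L$.
By Lemma \ref{lem:path}, $G'$ has an $x$--$y$ path $Q$ with $\ord(\B'-V(Q))\leq3$. Choose $Q$ with $V(Q)$ maximal.
By Claim \ref{claim:win}, $|V(Q)|<\ell$.
Add at most three vertices of $G'$ to $V(Q)$ to obtain a cover $X'$ of $\B'$.
With $d=p+\lambda_1+3$, inequality \eqref{eq:order} gives $|X'|-d<\ord(\B')$.
Let $X=(X'\cup L)-\{x,y\}$.
Then $X$ is a cover of $\B_1$, and $G'-X'=G[C-X]$.

We first observe the following.
\begin{enumerate}
\item[$(*)$] Any two disjoint sets $A,B\subseteq X'$ of size $d$ are joined by a path in $G'$ with no internal vertex in $X'$.
\end{enumerate}
Otherwise, no component of $G'-(X'-(A\cup B))$ meets both $A$ and $B$.
By symmetry, the component containing the members of $\B'$ that avoid $X'-(A\cup B)$ misses $B$.
All these members then meet $A$. So $X'-B$ is a cover of $\B'$ of size less than $\ord(\B')$, a contradiction.

Next we show that every component $K$ of $G'-X'$ has at most $2d$ neighbors on $Q$, using the argument of Chv\'atal and Erd\H{o}s \cite{CE}.
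Write $u^+$ for the successor of $u$ on $Q$.
By the maximality of $V(Q)$, no two consecutive vertices of $Q$ both have neighbors in $K$.
If $K$ has more than $2d$ neighbors on $Q$, then by $(*)$ it has two neighbors $u,v$, in this order on $Q$, such that $u^+$ and $v^+$ are joined by a path $R$ with no internal vertex in $X'$.
This path avoids $K$, since $u^+$ has no neighbor in $K$.
Follow $Q$ from $x$ to $u$, pass through $K$ to $v$, follow $Q$ backwards to $u^+$, follow $R$ to $v^+$, and follow $Q$ to $y$.
The resulting path contradicts the maximality of $V(Q)$.

Let $D_0=V(Q)-\{x,y\}$, so that $\ell/2\leq|D_0|\leq n$.
Independently for each component of $G'-X'$ with at least two neighbors in $D_0$, choose two of these neighbors uniformly at random.
Let $\Gamma_0$ be obtained from $G[D_0]$ by making each chosen pair adjacent.
Let $a=\lceil5d^4\ln n\rceil$, and let $A,B\subseteq D_0$ be disjoint sets of size $a$ with no edge of $G$ between them.
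By $(*)$ and averaging over subsets of size $d$, at least $a^2/d^2$ pairs in $A\times B$ have neighbors in a common component.
That component chooses the pair with probability at least $1/(2d^2)$.
So the probability that $\Gamma_0$ has no edge between $A$ and $B$ is at most
\[
\exp\left(-\frac{a^2}{2d^4}\right)\leq n^{-5a/2}.
\]
There are at most $n^{2a}$ choices of $(A,B)$, so we can fix an outcome in which $\Gamma_0$ is $a$-joined.

Fewer than $a$ vertices of $\Gamma_0$ have degree less than $\sqrt n+a$, since $a$ such vertices would have at least $|D_0|-a(\sqrt n+a+1)\geq a$ common non-neighbors.
Let $\Gamma$ be obtained by deleting these vertices, and let $\alpha=a+\lambda_1+3$.
\end{subproof}

Since $X$ is a cover of $\B_1$, inequality \eqref{eq:order} gives
\begin{equation}\label{eq:deficit}
|S|+|D|\geq n-\alpha.
\end{equation}
We now attach the paths of $F$ to $D$ and recover the missing vertices.
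An \emph{ear} is a path in $G_1$ with at least three vertices that meets $D$ exactly in its two ends.
Call an edge $e\neq e_0$ of $H_0$ \emph{long} if $\ell_e\geq\alpha+8$.
For every long edge $e$, delete an edge of $P_e$ so that one of the two resulting paths, denoted by $P'_e$, has $\ell_e-\alpha-6$ vertices.
This turns $F$ into a forest $F_1$ whose components are at most $2m$ paths, each with at least two vertices.

\begin{claim}\label{claim:ears}
There is a family of at most $2m+\alpha$ disjoint ears such that
\begin{itemize}
\item the components of $F_1$ are contained in distinct ears,
\item the union of $D$ and the ears has at least $n$ vertices, and
\item the ears meet at most $3\alpha$ components of $G[C-X]$.
\end{itemize}
\end{claim}

\begin{subproof}[Proof of Claim \ref{claim:ears}]
Let $Z$ be the set of ends of the components of $F_1$.
By Lemma \ref{lem:free}(3), $Z$ is free for $\B_1$ in $G[C\cup Z]$.
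If $|Y|<|Z|$, then by \eqref{eq:order} some member of $\B_1$ avoids $Y\cup(X-D)$.
This member meets $D$, and the component of $G[C\cup Z]-Y$ containing it meets $Z$.
By Menger's theorem, $G[C\cup Z]$ has $|Z|$ disjoint paths from $Z$ to $D$, each meeting $D$ only in its last vertex.
They extend the components of $F_1$ to disjoint ears.

Let $W$ be the union of $D$ and the vertex sets of the ears found so far, and suppose that $|W|<n$.
By \eqref{eq:order}, some component $K$ of $G[C-W]$ contains a member of $\B_1$.
Let $D'$ be the set of vertices of $D$ with a neighbor in $K$.
Then
\[
D'\cup(W-S-D)\cup(X-D)
\]
is a cover of $\B_1$.
Indeed, a member avoiding this set avoids all neighbors of $K$, so it lies in $K$ and hence avoids $X$, which is impossible.
By \eqref{eq:order}, we obtain $|D'|\geq n-|W|+|D|-\alpha>|D|-\alpha$.
So $D'$ has two vertices that are not ends of ears, and we add an ear between them through $K$.
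By \eqref{eq:deficit}, we have $|W|\geq n$ after at most $\alpha$ such steps.

Finally, orient each ear.
Every maximal subpath of an ear in $G[C-X]$ is preceded by the first vertex of the ear, by a vertex of $Z$, or by a vertex of $X-D$.
So there are at most $(2m+\alpha)+4m+\alpha\leq3\alpha$ such subpaths.
\end{subproof}

Let $\Gamma'$ be obtained from $\Gamma$ by deleting the at most $3\alpha$ edges whose assigned components meet an ear.
Then $\Gamma'$ has minimum degree at least $\sqrt n-3\alpha$ and is $\alpha'$-joined, where $\alpha'=4\alpha$.
The union of $\Gamma'$ and the ears is a minor of $G_1$.
In every ear with more than $\alpha$ internal vertices outside $S$, suppress such vertices until exactly $\alpha$ remain.
Let $\Gamma^+$ be the resulting minor.
By Claim \ref{claim:ears} if no ear was shortened, and by \eqref{eq:deficit} otherwise, $\Gamma^+$ has at least $n$ vertices.
For every long edge $e$, the ear $E_e$ containing $P'_e$ now satisfies
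\begin{equation}\label{eq:ear}
\ell_e-\alpha-4\leq|V(E_e)|\leq\ell_e-4.
\end{equation}
We finish by finding a spanning subgraph of $\Gamma^+$ that is a subdivision of $H$.

Let $J$ be obtained from $H$ by deleting the subdivision vertices on $e_0$ and on the long edges.
Then $|V(J)|\leq h+m(\alpha+8)$ is small.
We embed $J$ as a subgraph of $\Gamma'$ by the standard greedy method for degenerate graphs.
If $A\subseteq D$ and $|A|\geq4\alpha'$, then fewer than $\alpha'$ vertices of $\Gamma'$ have fewer than $|A|/(2\alpha')$ neighbors in $A$. This is because $\alpha'$ such vertices would have at least $|A|/2-\alpha'\geq\alpha'$ common non-neighbors.

As $J$ is planar, its vertices can be ordered so that each has at most five earlier neighbors.
Give each vertex of $J$ a candidate set, initially the set of vertices of $D$ that are not ends of ears.
Map each vertex in turn to an unused candidate that is adjacent to at least a $1/(2\alpha')$ fraction of the candidate set of each later neighbor, and restrict those sets to its neighborhood.
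Each candidate set is restricted at most five times, so it always has at least $n^{2/5}$ vertices.
At most $(\alpha'+1)|V(J)|$ candidates are excluded at each step, so the embedding succeeds.
We identify $J$ with its image.

Call a vertex of $D$ \emph{used} if it is in $J$, is an end of an ear, or lies on a connecting path already chosen below.
Until the last step, the number of used vertices will be small.
So for distinct $u,v\in D$ and any small integer $t\geq2$, the graph $\Gamma'$ has a $u$--$v$ path with exactly $t$ internal vertices, all unused.
To find it, walk greedily from $u$ through $t-2$ unused vertices. Then take disjoint sets of $\alpha'$ unused neighbors of the last vertex and of $v$, and use an edge between them.

For each long edge $e=uv$, join $u$ to one end of $E_e$ by such a path with two internal vertices.
Join the other end of $E_e$ to $v$ by such a path with $\ell_e-2-|V(E_e)|$ internal vertices; by \eqref{eq:ear}, this number is between $2$ and $\alpha+2$.
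This gives a $u$--$v$ path with exactly $\ell_e$ internal vertices.

Let $e_0=uv$.
Using connecting paths with two internal vertices, join all the remaining ears into a single path from $u$ to an end $u'$ of the last ear.
Let $\Gamma''$ be the subgraph of $\Gamma'$ induced by $u'$, $v$, and all unused vertices.
It is $\alpha'$-joined and has minimum degree greater than $3\alpha'$.
Hence it is $2\alpha'$-connected and has no independent set of size $2\alpha'$.
By a theorem of Chv\'atal and Erd\H{o}s \cite{CE}, an $s$-connected graph with no independent set of size $s$ has a Hamiltonian path between any two vertices.
We complete the path for $e_0$ by a Hamiltonian path of $\Gamma''$ from $u'$ to $v$.

We have found a subdivision of $H_0$ that spans $\Gamma^+$ and has exactly $\ell_e$ subdivision vertices on every edge $e\neq e_0$.
Since $|V(\Gamma^+)|\geq n$, it has at least $\ell$ subdivision vertices on $e_0$.
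So $H$ is a minor of $G$, a contradiction.
\end{proof}

\section{Wheels}

In a wheel, the path that closes the rim may separate some rim vertices from the hub.
We deal with this by finding many disjoint ways to close the rim, one of which separates few vertices.
The argument applies to all tame graphs, and the following theorem gives Theorem \ref{thm:wheel}.

\begin{theorem}
Let $\varepsilon=1/(100\gamma)$, where $\gamma$ is given by Lemma \ref{lem:link}, and let $n$ be sufficiently large.
Let $H$ be an $n^\varepsilon$-tame planar graph on $n$ vertices.
Then every graph $G$ with a bramble $\B$ of order at least $n+n^{1-\varepsilon}$ contains $H$ as a minor.
\end{theorem}

\begin{proof}
Let
\[
m=\lfloor n^\varepsilon\rfloor,\qquad j=m^3,\qquad p=m^5,\qquad b=\lceil2n/j\rceil,\qquad w=\lceil n^{2/3}\rceil.
\]
Let $v$, $E_0$, $R$, and $F$ be as in Lemma \ref{lem:tame}.
Call a component of $F-R$ a \emph{rim path} if it contains a neighbor of $v$.
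There are at most $8m$ rim paths.
We obtain a forest $F'$ from $F$ as follows.
\begin{itemize}
\item Lengthen every rim path by $b$ vertices, by subdividing an edge incident with it.
\item For every $e\in E_0$ and $1\leq i\leq j$, add a leaf at each end of $e$. These leaves have \emph{type $i$}.
\item For every $r\in R$, add a leaf $r^*$ adjacent to $r$.
\item Add $w$ isolated vertices.
\end{itemize}
Fewer than $p$ leaves were added, so
\[
|V(F')|+p+w\leq n+8mb+2p+2w<n+n^{1-\varepsilon}.
\]
By Lemma \ref{lem:forest}, $F'$ has a free model $(T_u)$ in $G$, with set of tokens $S$.
Let $U$ be the set of tokens of the added leaves and the added isolated vertices, and let $G^*=G[\beta(S)\cup U]$.
Then $w\leq|U|<\ord(\B-S)$.
By Lemma \ref{lem:free}, $G^*$ is connected, $U$ is well-linked in $G^*$, and every vertex of $S-U$ has a neighbor in $G^*$.
Note that the branch sets $T_u$ meet $G^*$ only in $U$.

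Apply Lemma \ref{lem:link} to $G^*$ with $g=\lceil n^{3/5}\rceil$. This is possible because $p^\gamma g\leq n^{1/20}g\leq w$.
If (b) holds, then $H$ is a minor of $G$ by Lemma \ref{lem:grid}.
So we may assume that $G^*$ has a clique model $(K_z:z\in Z)$ rooted at $Z$, where $Z$ consists of the tokens of all added leaves and of one added isolated vertex.
Let $K=\bigcup_{z\in Z}K_z$, and let $L_i$ be the union of the branch sets rooted at tokens of leaves of type $i$.

For every $s\in S-U$, choose a path $Q_s$ from $s$ to $K$ such that $Q_s-s$ lies in $G^*$ and only the last vertex of $Q_s$ is in $K$.
The sets $L_1,\dots,L_j$ are disjoint and $|S|\leq2n$.
So for some $i$, at most $b$ of the paths $Q_s$ end in $L_i$.
Let $M$ be the union of $K-L_i$, the sets $V(Q_s)-\{s\}$ for which $Q_s$ does not end in $L_i$, and the sets $T_{r^*}$ for $r\in R$.
Then $M$ is connected.
It is disjoint from $L_i$, from the branch sets of the leaves of type $i$, and from all branch sets with tokens in $S-U$.

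We use $M$ as the branch set of $v$.
For each $e\in E_0$, the two leaves of type $i$ added for $e$ and the two sets $K_z$ rooted at their tokens join the branch sets of the ends of $e$.
These connections are disjoint for distinct edges, so they supply all of $E_0$.
The set $M$ is adjacent to $T_r$ for every $r\in R$.
It is also adjacent to all but at most $b$ of the branch sets of each lengthened rim path.
So we can contract $b$ edges of each lengthened rim path in such a way that all its remaining vertices are adjacent to $M$.
This gives a model of $H$ in $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGH} J.~Ai, G.~Gutin, and Y.~Hao. A linear bound for nested cycles without geometric crossings. arXiv:2609.02234, 2026.

\bibitem{BRST} D.~Bienstock, N.~Robertson, P.~Seymour, and R.~Thomas. Quickly excluding a forest. \emph{J. Combin. Theory Ser. B}, 52:274--283, 1991.

\bibitem{Bir} E.~Birmel\'e. Tree-width and circumference of graphs. \emph{J. Graph Theory}, 43:24--25, 2003.

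\bibitem{BBR} E.~Birmel\'e, J.~A. Bondy, and B.~Reed. Brambles, prisms and grids. In \emph{Graph Theory in Paris}, pages 37--44. Birkh\"auser, 2007.

\bibitem{CT} J.~Chuzhoy and Z.~Tan. Towards tight(er) bounds for the excluded grid theorem. \emph{J. Combin. Theory Ser. B}, 146:219--265, 2021.

\bibitem{CE} V.~Chv\'atal and P.~Erd\H{o}s. A note on Hamiltonian circuits. \emph{Discrete Math.}, 2:111--113, 1972.

\bibitem{Die} R.~Diestel. Graph minors I: a short proof of the path-width theorem. \emph{Combin. Probab. Comput.}, 4:27--30, 1995.

\bibitem{DHH} V.~Dujmovi\'c, R.~Hickingbotham, J.~Hodor, G.~Joret, H.~La, P.~Micek, P.~Morin, C.~Rambaud, and D.~R. Wood. The grid-minor theorem revisited. arXiv:2307.02816, 2023.

\bibitem{FL} M.~R. Fellows and M.~A. Langston. On search, decision and the efficiency of polynomial-time algorithms. In \emph{Proc. 21st ACM Symposium on Theory of Computing}, pages 501--512, 1989.

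\bibitem{GHOR} J.~P. Gollin, K.~Hendrey, S.~Oum, and B.~Reed. Linear bounds on treewidth in terms of excluded planar minors. arXiv:2402.17255, 2024.

\bibitem{GSTW} M.~Gorsky, G.~Stamoulis, D.~M. Thilikos, and S.~Wiederrecht. Catching rats in $H$-minor-free graphs. arXiv:2506.22857, 2025.

\bibitem{Haj} M.~Hajiaghayi. A polynomial-time sixth-power excluded grid theorem. arXiv:2611.16755, 2026.

\bibitem{HLRW} M.~Hatzel, C.-H. Liu, B.~Reed, and S.~Wiederrecht. Bounds on treewidth via excluding disjoint unions of cycles. arXiv:2501.01703, 2025.

\bibitem{JM} G.~Joret and P.~Micek. Note on the treewidth of graphs excluding a disjoint union of cycles as a minor. arXiv:2602.05844, 2026.

\bibitem{Kaw} K.~Kawarabayashi. Rooted minor problems in highly connected graphs. \emph{Discrete Math.}, 287:121--123, 2004.

\bibitem{LS} A.~Leaf and P.~Seymour. Tree-width and planar minors. \emph{J. Combin. Theory Ser. B}, 111:38--53, 2015.

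\bibitem{LY} C.-H. Liu and Y.~Yoo. Tree-width of a graph excluding an apex-forest or a wheel as a minor. arXiv:2509.09895, 2025.

\bibitem{RT} J.-F. Raymond and D.~M. Thilikos. Low polynomial exclusion of planar graph patterns. \emph{J. Graph Theory}, 84:26--44, 2017.

\bibitem{GM2} N.~Robertson and P.~Seymour. Graph minors. II. Algorithmic aspects of tree-width. \emph{J. Algorithms}, 7:309--322, 1986.

\bibitem{GM5} N.~Robertson and P.~Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 41:92--114, 1986.

\bibitem{GM13} N.~Robertson and P.~Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B}, 63:65--110, 1995.

\bibitem{RST} N.~Robertson, P.~Seymour, and R.~Thomas. Quickly excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 62:323--348, 1994.

\bibitem{ST} P.~Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B}, 58:22--33, 1993.

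\end{thebibliography}

\end{document}
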